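\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=26mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\title{A power saving for the extremal number of subdivided cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Write $H_t$ for the subdivision of $K_t$. Janzer proved that $\ex(n,H_t)=O(n^{3/2-\frac{1}{4t-6}})$ and asked whether this bound is tight. We show that it is not tight for any $t\geq 6$: there is an absolute constant $c>0$ such that $\ex(n,H_t)=O(n^{3/2-\frac{1}{4t-6}-c/t^3})$ for all such $t$.
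\end{abstract}

\section{Introduction}

The extremal number $\ex(n,H)$ is the largest number of edges that an $n$-vertex graph can have without containing $H$ as a subgraph. When $H$ is bipartite, even its order of magnitude is usually unknown; see the survey \cite{FS}. We study the graph $H_t$ obtained from $K_t$ by replacing every edge with a path of length two. A general theorem of F\"uredi \cite{Furedi}, of which Alon, Krivelevich and Sudakov \cite{AKS} found another proof, gives $\ex(n,H_t)=O(n^{3/2})$. Answering a question of Erd\H os, Conlon and Lee \cite{CL} lowered the exponent to $3/2-1/6^t$. They also noted that the deletion method gives $\ex(n,H_t)=\Omega(n^{3/2-\frac{t-3/2}{t^2-t-1}})$. The best upper bound to date is the following.

\begin{theorem}[Janzer \cite{Janzer}]\label{thm:janzer}
For every integer $t\geq 3$, we have $\ex(n,H_t)=O(n^{3/2-\frac{1}{4t-6}})$.
\end{theorem}

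Since $H_3=C_6$, this is the right order of magnitude when $t=3$. Janzer asked whether it is the right order in general, and Conlon, Janzer and Lee \cite{CJL} considered it plausible that it is. We show that the answer is negative for every $t\geq 6$.

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ such that, for every integer $t\geq 6$,
\[
\ex(n,H_t)=O\big(n^{\frac32-\frac{1}{4t-6}-\frac{c}{t^3}}\big).
\]
\end{theorem}

We make no attempt to optimise $c$, and we do not determine the true exponent. The cases $t=4$ and $t=5$ of Janzer's question remain open. We also do not treat the larger graphs $L'_{s,t}\supset H_t$ to which Theorem \ref{thm:janzer} is extended in \cite{Janzer}.

Theorem \ref{thm:main} comes from a result about $H_4$ in unbalanced bipartite graphs. We call the vertices in one part of a bipartite graph \emph{points} and those in the other part \emph{lines}. A line is regarded as the set of its neighbours, although different lines may give the same set. A set of points is a \emph{frame} if each of its pairs can be assigned a line containing that pair, with different pairs receiving different lines. Subsets of frames are frames, and a frame of size $t$ gives a copy of $H_t$.

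\begin{theorem}\label{thm:local}
There is an absolute constant $0<\eps<1$ such that the following holds for all sufficiently large $q$ and all $d\geq q^{4-\eps}$. Let $G$ be a bipartite graph in which
\begin{enumerate}[label=\textup{(\alph*)}]
\item there are between $dq^{3-\eps}$ and $dq^{3+\eps}$ points, and at most $d^2q$ lines;
\item every point has degree between $dq^{-\eps}$ and $dq^{\eps}$, and every line has at most $q^{2+\eps}$ points;
\item every edge lies in at most $q^{2+\eps}$ cycles of length four;
\item every pair of points lies in at most $dq^{1+\eps}$ frames of size three.
\end{enumerate}
Then $G$ has a frame of size four.
\end{theorem}

Some lower bound on $d$ is necessary. The dual of the Hermitian unital satisfies (a)--(d) with $d=q+1$, and by a theorem of O'Nan it has no frame of size four (see \cite{MV}).

The deduction of Theorem \ref{thm:main} uses the light pairs and the greedy embedding of \cite{Janzer}, stopped after $t-4$ steps. The proof of Theorem \ref{thm:local} is spectral. If there is no frame of size four, then the points completing a given pair to a triangle form an almost independent set in the collinearity graph, nearly as large as Hoffman's ratio bound allows. This forces a substantial part of the indicator vectors of these sets into a single subspace of dimension about $q^5$, far below the number of points. We restrict the projection onto this subspace to the neighbourhoods of points, and estimate the sum of the cubes of the resulting eigenvalues in two incompatible ways.

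This approach was suggested by Higman's inequality for generalised quadrangles \cite{Higman} and by the work of Bateman and Katz on cap sets \cite{BK}. Entrywise products of positive semidefinite matrices have been used to find cliques in graphs without large negative eigenvalues by Jin, Milojevi\'c, Tomon and Zhang \cite{JMTZ}. Our use of a high moment of the codegrees is in the spirit of Kelley, Lovett and Meka \cite{KLM}. No result from these four papers is needed.

\section{Proof of Theorem \ref{thm:main}}

In this section we assume Theorem \ref{thm:local}. We need a form of the regularisation lemma of Erd\H os and Simonovits; see \cite[Lemma 2.3]{CL} and \cite[Section 2]{CJL}.

\begin{lemma}\label{lem:regular}
For every $0<\alpha<1$ there is a constant $C_\alpha$ with the following property. If $m$ is sufficiently large, then every graph with $m$ vertices and at least $m^{1+\alpha}$ edges has a bipartite subgraph with $n\geq m^{\frac{\alpha-\alpha^2}{4+4\alpha}}$ vertices and at least $n^{1+\alpha}/10$ edges, whose parts differ in size by a factor of at most two, and whose maximum degree is at most $C_\alpha$ times its minimum degree.
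\end{lemma}

\begin{definition}\label{def:light}
Fix $k\geq 3$ and a bipartite graph with no frame of size $k$. A pair of distinct points is \emph{light} if it lies on at least one line and on fewer than $\binom k2$ lines. We write $e(U)$ for the number of ordered light pairs in a set $U$ of points.
\end{definition}

The first part of the next lemma is essentially \cite[Lemma 10]{Janzer}.

\begin{lemma}\label{lem:light}
Let $G$ be a bipartite graph with no frame of size $k$, in which every point has degree at most $\Delta$. Then every set $U$ of points satisfies
\[
\sum_\ell|\ell\cap U|^2\leq k\Delta|U|+\binom k2^2e(U).
\]
If $G$ has $n$ vertices and the lines also have degree at most $\Delta$, then $G$ has $O_k(n\Delta^2)$ cycles of length four.
\end{lemma}

\begin{proof}
Let $Z$ be a subset of a line. Any $k$ points of $Z$ include a light pair, since otherwise we could greedily assign distinct lines to their pairs. By averaging, $|Z|(|Z|-1)\leq\binom k2e(Z)$ if $|Z|\geq k$. Hence, whatever the size of $Z$,
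\[
|Z|^2\leq k|Z|+\binom k2e(Z).
\]
Summing this over the sets $Z=\ell\cap U$ proves the first assertion. For the second, sum over the sets $Z=\ell\cap\ell'$ with $\ell\neq\ell'$. As there are at most $n\Delta^2$ ordered light pairs, we get $\sum_{\ell\neq\ell'}|\ell\cap\ell'|^2\leq kn\Delta^2+\binom k2^3n\Delta^2$.
\end{proof}

Fix $t\geq 6$. For the rest of this section we take $k=t$, and implied constants may depend on $t$. With $\eps$ as in Theorem \ref{thm:local}, put
\[
\gamma=\frac{\eps}{2t},\qquad c=\frac{\eps}{8},\qquad \alpha=\frac12-\frac1{4t-6}-\frac c{t^3}.
\]
Suppose that Theorem \ref{thm:main} fails for these $t$ and $c$. By Lemma \ref{lem:regular}, for arbitrarily large $n$ there is an $n$-vertex bipartite graph with no frame of size $t$, with $\Theta(n)$ points, minimum degree $\delta=\Omega(n^\alpha)$ and maximum degree $O(\delta)$. Define $q$ and $d$ by
\[
n=q^{2t-3-2\gamma},\qquad d=q^{t-2-\gamma}.
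\]
Then $n=d^2q$ and $d=n^{\frac12-\frac1{4t-6-4\gamma}}=o(n^\alpha)$.

Keep each edge independently with probability $\rho=3d/\delta=o(1)$. By Chernoff's bound, Markov's inequality and Lemma \ref{lem:light}, there is an outcome in which all degrees lie between $2d$ and $O(d)$ and the number of $4$-cycles is $O(\rho^4n\delta^2)=O(\rho^2nd^2)$. Delete the $O(\rho nd)$ edges that lie in more than $\rho d$ of these cycles, and then the $o(n)$ points whose degree has fallen below $d$. We obtain a graph $G$ with no frame of size $t$, with $\Theta(n)$ points and at most $n$ lines. Its points have degree at least $d$, all its degrees are $O(d)$, and each of its edges lies in $o(d)$ cycles of length four.

For a frame $S$ of $G$, let $\Ext(S)$ be the set of points $z\notin S$ such that $S\cup\{z\}$ is a frame.

\begin{lemma}\label{lem:link}
For every frame $S$ of $G$ there is a subgraph $G_S$, whose point set $X_S$ consists of all but $O(d)$ points of $\Ext(S)$, with the following properties. Every point of $G_S$ has degree at least $d/2$, and $S\cup Z$ is a frame of $G$ whenever $Z$ is a frame of $G_S$.
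\end{lemma}

\begin{proof}
Fix an assignment of distinct lines to the pairs in $S$, and let $X_S$ consist of the points of $\Ext(S)$ on none of these lines. For each $z\in X_S$, choose distinct lines $\ell_{zu}$, for $u\in S$, with $z,u\in\ell_{zu}$. Put an edge $z\ell$ of $G$ into $G_S$ if, in $G$, we have $\ell\cap\ell_{zu}=\{z\}$ for all $u\in S$. An excluded line through $z$ is either some $\ell_{zu}$ or lies on a $4$-cycle through some edge $z\ell_{zu}$. So only $o(d)$ edges at $z$ are excluded.

Let $Z$ be a frame of $G_S$ and let $z,z'\in Z$ be distinct. The line assigned to $zz'$ meets $\ell_{zu}$ only in $z$, so $z'\notin\ell_{zu}$. Thus the lines assigned to pairs in $S$ miss $Z$, the line $\ell_{zu}$ meets $Z$ exactly in $z$, and the lines assigned to pairs in $Z$ meet $Z$ at least twice. All these lines are therefore distinct.
\end{proof}

\begin{lemma}\label{lem:count}
If $S$ is a frame of size $i\leq t-2$, then
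\begin{equation}\label{eq:ext}
|\Ext(S)|=O(dq^{t-1-i})=O(q^\gamma\cdot nq^{-i}).
\end{equation}
Moreover, if $a_i$ is the number of ordered frames of size $i$, then $a_{i+1}/a_i=\Omega(nq^{-i})$ for $0\leq i\leq t-4$.
\end{lemma}

\begin{proof}
In $G_S$, the Cauchy--Schwarz inequality gives $\sum_\ell|\ell|^2\geq(d|X_S|/2)^2/n=|X_S|^2/(4q)$. By Lemmas \ref{lem:light} and \ref{lem:link}, there is therefore a constant $C$ such that
\begin{equation}\label{eq:step}
\sum_{z\in\Ext(S)}|\Ext(S\cup\{z\})|=\Omega\big(|\Ext(S)|^2/q\big)\quad\text{if }|\Ext(S)|\geq Cdq.
\end{equation}
When $i=t-2$ the sum is zero, so $|\Ext(S)|<Cdq$. For smaller $i$, either $|\Ext(S)|<Cdq$ or $|\Ext(S)|=O(q\max_z|\Ext(S\cup\{z\})|)$. This proves \eqref{eq:ext} by downward induction.

We have $a_1/a_0=\Theta(n)$. Suppose that $i<t-4$ and $a_{i+1}/a_i=\Omega(nq^{-i})$. Since $nq^{-i}\geq dq^{3-\gamma}$, the ordered frames $S$ of size $i$ with $|\Ext(S)|\geq Cdq$ contribute at least half of $\sum_S|\Ext(S)|=a_{i+1}$. By \eqref{eq:step} and convexity, $a_{i+2}=\Omega(a_{i+1}^2/(a_iq))$, which completes the induction.
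\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $S$ range over the ordered frames of size $t-4$. If a $4$-cycle with points $z,z'$ lies in $G_S$, then $S\cup\{z,z'\}$ is a frame. By \eqref{eq:ext}, this happens for $O(q^{t\gamma}\prod_{i=2}^{t-3}nq^{-i})$ choices of $S$. The graph $G$ has $O(nd^2)=O(n^2/q)$ cycles of length four, and $a_{t-3}=\Omega(\prod_{i=0}^{t-4}nq^{-i})$. So the total number of $4$-cycles in the graphs $G_S$ is
\[
O\big(q^{t\gamma}\cdot nq^{3-t}\cdot a_{t-3}\big)=O\big(dq^{2+\eps/2}a_{t-3}\big).
\]
The frames with $|\Ext(S)|\geq a_{t-3}/(2a_{t-4})$ contribute at least half of $\sum_S|\Ext(S)|=a_{t-3}$. By Lemma \ref{lem:count}, each of them has
\[
|X_S|=\Omega(dq^{3-\gamma}),\qquad |X_S|=O(dq^3),\qquad |X_S|\geq|\Ext(S)|/2.
\]
We may therefore fix one for which $G_S$ has $O(dq^{2+\eps/2}|X_S|)$ cycles of length four.

By Lemma \ref{lem:link} and \eqref{eq:ext}, each point of $G_S$ is collinear in $G_S$ with $O(dq^2)$ others, each pair lies in $O(dq)$ frames of size three, and there is no frame of size four. In particular, Lemma \ref{lem:light} gives $\sum_\ell|\ell|^2=O(dq^2|X_S|)$ in $G_S$. Hence only $o(d|X_S|)$ edges of $G_S$ belong to a line with more than $q^{2+\eps}$ points or lie in more than $q^{2+\eps}$ cycles of length four. Delete these edges, and then the $o(|X_S|)$ points whose degree has fallen below $d/4$.

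For large $n$, the remaining graph satisfies (a)--(d) and has no frame of size four. Since $t\geq6$, we also have $d\geq q^{4-\eps}$. This contradicts Theorem \ref{thm:local}.
\end{proof}

\section{Proof of Theorem \ref{thm:local}}

Suppose that $G$ satisfies (a)--(d) and has no frame of size four. We use Definition \ref{def:light} with $k=4$, so a light pair lies on at most five lines.

Write $a\lesssim b$ if $a\leq q^{C\eps}b$ for all large $q$, where $C$ is an absolute constant independent of $\eps$. Write $a\approx b$ if $a\lesssim b\lesssim a$. This notation absorbs constant factors and powers of $\log q$. It is used only finitely often, so we may choose $\eps$ small enough that every estimate $a\lesssim q^{-1/6}b$ arising below implies $a=o(b)$. By assumption, $d\gtrsim q^4$.

Let $X$ be the set of points, let $N=|X|\approx dq^3$, and let $\Delta\approx d$ be the largest degree of a point. For distinct points $y,y'$, let $A(y,y')$ be the number of lines containing both, and put $A(y,y)=0$. If $y\in\ell$, then $\sum_{y'\in\ell}A(y,y')$ is $|\ell|-1$ plus the number of $4$-cycles through the edge $y\ell$. Thus
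\begin{equation}\label{eq:rows}
\sum_{y'\in\ell}A(y,y')\lesssim q^2\quad(y\in\ell),\qquad\qquad \sum_{y'\in X}A(y,y')^2\lesssim dq^2,
\end{equation}
where the second bound follows by summing the first over the lines through $y$. For $U\subset X$, put
\[
W(U)=\sum_{y,y'\in U}A(y,y')=\sum_\ell|\ell\cap U|(|\ell\cap U|-1).
\]
Let $L(v)$ be the set of points forming a light pair with $v$; note that $|L(v)|\lesssim dq^2$.

\begin{definition}
A \emph{triangle} is a set of three points, not contained in a line, all of whose pairs are light. If $\Gamma$ is a graph on $X$, then a \emph{triangle of $\Gamma$} is such a set whose pairs are also edges of $\Gamma$.
\end{definition}

Every triangle is a frame, so by (d) each pair lies in $\lesssim dq$ triangles.

\begin{lemma}\label{lem:clean}
There is a graph $\Gamma$ on $X$, whose edges are light pairs, with $\gtrsim d^3q^6$ triangles, in which every edge lies in $\gtrsim dq$ triangles of $\Gamma$ and every non-isolated vertex has degree $\gtrsim dq^2$.
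\end{lemma}

\begin{proof}
By (a), (b) and Cauchy--Schwarz, $\sum_\ell|\ell\cap U|^2\gtrsim|U|^2/q$ for all $U\subset X$. Lemma \ref{lem:light} then gives $e(U)\gtrsim|U|^2/q$ whenever $|U|\geq dq^{3/2}$. In particular $\sum_v|L(v)|=e(X)\gtrsim Ndq^2$, and at least half of this sum comes from sets of size at least $dq^{3/2}$. By convexity, $\sum_ve(L(v))\gtrsim Nd^2q^3$. There are only $\lesssim Ndq^4$ collinear triples, so the number $T$ of triangles satisfies $T\gtrsim Nd^2q^3\approx d^3q^6$.

Start with the graph of all light pairs, which has $m\lesssim Ndq^2$ edges. For as long as possible, delete an edge lying in fewer than $T/(3m)$ remaining triangles, or all edges at a non-isolated vertex lying in fewer than $T/(3N)$ remaining triangles. At least $T/3$ triangles survive. Each remaining edge lies in $\gtrsim dq$ of them. Each non-isolated vertex lies in $\gtrsim d^2q^3$ of them, and so has degree $\gtrsim dq^2$ by (d).
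\end{proof}

Fix such a graph $\Gamma$ and write $\Gamma(v)$ for the neighbourhood of $v$. For an ordered edge $(v,x)$ of $\Gamma$, define
\[
F_{vx}=\{y\in\Gamma(v):\{v,x,y\}\text{ is a triangle}\},\qquad g_{vx}(\ell)=\max\{|\ell\cap F_{vx}|-1,0\}.
\]
Here $xy$ must be light, but need not be an edge of $\Gamma$. We have $|F_{vx}|\lesssim dq$ and $\sum_\ell g_{vx}(\ell)\leq\sum_\ell g_{vx}(\ell)^2\leq W(F_{vx})$. Each $y\in\Gamma(v)$ lies in $F_{vx}$ for $\gtrsim dq$ choices of $x\in\Gamma(v)$, so for every $U\subset X$,
\begin{equation}\label{eq:average}
|U\cap\Gamma(v)|\lesssim\frac1{dq}\sum_{x\in\Gamma(v)}|U\cap F_{vx}|.
\end{equation}
Sums over $(v,x)$ below range over the ordered edges of $\Gamma$. We first show that the sets $F_{vx}$ contain few collinear pairs.

\begin{lemma}\label{lem:independent}
We have $W(F_{vx})\lesssim dq^3$ for every $(v,x)$, and $\sum_{(v,x)}W(F_{vx})\lesssim Nd^2q^4$.
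\end{lemma}

\begin{proof}
Suppose that $y,y'\in F_{vx}$ and $A(y,y')>0$. The four points $v,x,y,y'$ are pairwise collinear and do not form a frame, so three of them lie on a line $\ell$. Since $\{v,x,y\}$ and $\{v,x,y'\}$ are triangles, $\ell$ contains $y$, $y'$ and one of $v,x$. Given $y$, there are at most ten choices for $\ell$. Hence \eqref{eq:rows} gives $W(F_{vx})\lesssim q^2|F_{vx}|\lesssim dq^3$.

In this configuration, call the member of $\{v,x\}$ outside $\ell$ the point $b$. The other member lies in $\ell\cap\Gamma(b)$, and $y,y'\in\ell\cap L(b)$. Therefore
\begin{equation}\label{eq:sumW}
\sum_{(v,x)}W(F_{vx})\leq2\sum_{b,\ell}|\ell\cap\Gamma(b)|\,W(\ell\cap L(b)).
\end{equation}
By \eqref{eq:average}, $|\ell\cap\Gamma(b)|\lesssim q+r_b(\ell)$, where $r_b(\ell)=\frac1{dq}\sum_{x\in\Gamma(b)}g_{bx}(\ell)$. The first assertion gives $\sum_\ell r_b(\ell)\lesssim dq^4$, and \eqref{eq:rows} gives $W(\ell)\lesssim q^4$. So the terms $r_b(\ell)$ contribute $\lesssim Ndq^8\lesssim Nd^2q^4$ to \eqref{eq:sumW}. It remains to bound
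\[
q\sum_{b,\ell}W(\ell\cap L(b))=q\sum_{y,y'}A(y,y')^2\,|L(y)\cap L(y')|.
\]
If $A(y,y')>0$, then a point of $L(y)\cap L(y')$ either forms a frame with $y,y'$ or lies on one of the $\lesssim q^2$ lines through both. Thus $|L(y)\cap L(y')|\lesssim dq+q^4\lesssim dq$. By \eqref{eq:rows}, the last display is $\lesssim q\cdot Ndq^2\cdot dq=Nd^2q^4$.
\end{proof}

\begin{lemma}\label{lem:excess}
There are functions $h_{vx}:X\to[0,\infty)$ such that
\[
|F_{vx}\cap\Gamma(w)|\lesssim d+h_{vx}(w)\quad\text{for all }w\in X,\qquad\sum_{(v,x)}\sum_wh_{vx}(w)^2\lesssim Nd^3q^4.
\]
\end{lemma}

\begin{proof}
Fix $(v,x)$ and put $\sigma(w)=\sum_{\ell\ni w}g_{vx}(\ell)$. Then
\[
|F_{vx}\cap\Gamma(w)|\leq\sum_{\ell\ni w}|\ell\cap F_{vx}|\leq\Delta+\sigma(w).
\]
Let $h_{vx}(w)=\sigma(w)$ if $\sigma(w)\geq d$, and let $h_{vx}(w)=0$ otherwise. For $\lambda\geq d$ and $U=\{w:\sigma(w)\geq\lambda\}$, Cauchy--Schwarz and Lemma \ref{lem:light} give
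\[
\lambda^2|U|^2\leq\Big(\sum_\ell g_{vx}(\ell)|\ell\cap U|\Big)^2\lesssim W(F_{vx})\big(d|U|+|U|^2\big).
\]
Since $W(F_{vx})\lesssim dq^3\lesssim\lambda^2/q$, the last term can be absorbed into the left-hand side. Hence $\lambda^2|U|\lesssim d\,W(F_{vx})$. As $\sigma(w)\lesssim dq^2$, summing over $O(\log q)$ values $\lambda=d,2d,4d,\dots$ gives $\sum_wh_{vx}(w)^2\lesssim d\,W(F_{vx})$. Now apply Lemma \ref{lem:independent}.
\end{proof}

For points $v,w$, not necessarily distinct, put
\[
U_{vw}=\Gamma(v)\cap\Gamma(w),\qquad\kappa(v,w)=d|U_{vw}|+e(U_{vw}).
\]

\begin{corollary}\label{cor:codegree}
There is a function $\beta:X^2\to[0,\infty)$ with $\sum_{v,w}\beta(v,w)^2\lesssim dq^7$ such that $\kappa(v,w)\lesssim d^2q\,(1+\beta(v,w))$ for all $v,w$.
\end{corollary}

\begin{proof}
Let $\beta(v,w)=\frac1{d^2q}\sum_{x\in\Gamma(v)}h_{vx}(w)$. By Cauchy--Schwarz and Lemma \ref{lem:excess},
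\[
\sum_{v,w}\beta(v,w)^2\lesssim\frac{dq^2}{d^4q^2}\cdot Nd^3q^4\approx dq^7.
\]
Applying \eqref{eq:average} with $U=\Gamma(w)$ gives $|U_{vw}|\lesssim dq+d\beta(v,w)$. If $(x,y)$ is a light pair in $U_{vw}$, then either $y\in F_{vx}\cap\Gamma(w)$ or $y$ lies on one of the at most five lines through $v$ and $x$. Hence
\[
e(U_{vw})\lesssim\sum_{x\in U_{vw}}\big(d+h_{vx}(w)+q^2\big)\lesssim d|U_{vw}|+d^2q\,\beta(v,w).\qedhere
\]
\end{proof}

We turn to the spectral part of the argument. For real matrices of the same shape, $Q\circ R$ is the entrywise product and $\langle Q,R\rangle$ is the sum of its entries. The norm $\|Q\|_p$ is always the \emph{entrywise} $\ell^p$ norm. For symmetric matrices, $Q\preceq R$ means that $R-Q$ is positive semidefinite. We write $Q=Q_+-Q_-$ for the spectral decomposition into positive and negative parts, and $|Q|=Q_++Q_-$.

Two positive semidefinite matrices have non-negative inner product, and by Schur's theorem their entrywise product is positive semidefinite. Consequently, if $0\preceq Q\preceq R$ and $E\succeq0$, then
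\begin{equation}\label{eq:schur}
0\preceq E\circ Q\preceq E\circ R\qquad\text{and}\qquad\|Q\|_p\leq\|R\|_p\quad\text{for }p=2,4,6,\dots.
\end{equation}
For the second assertion, iterate the first to compare the $p$th entrywise powers, and then sum the entries. We shall also use that $\|Q\|_\infty$ is attained on the diagonal when $Q\succeq0$.

For $x\in X$, let $B_x$ be the symmetric $X\times X$ matrix with $B_x(v,y)=1$ if $\{x,v,y\}$ is a triangle of $\Gamma$, and $B_x(v,y)=0$ otherwise. Let $K=\sum_xB_x^2$. Each pair $(x,y)$ counted by $K(v,w)$ is a light pair in $U_{vw}$, and $\tr K$ is the number of ordered triangles of $\Gamma$. So
\begin{equation}\label{eq:K}
0\leq K(v,w)\leq\kappa(v,w),\qquad K(v,v)\lesssim d^2q^3,\qquad\tr K\approx d^3q^6.
\end{equation}
The entry $B_x^2(v,w)$ vanishes unless $v,w\in\Gamma(x)$, in which case it is at most $|F_{vx}\cap\Gamma(w)|\lesssim\min\{dq,\,d+h_{vx}(w)\}$. Its sixth power is then $\lesssim d^6+(dq)^4h_{vx}(w)^2$. By Lemma \ref{lem:excess} and $d\gtrsim q^4$,
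\begin{equation}\label{eq:sixth}
\sum_x\|B_x^2\|_6^6\lesssim N(dq^2)^2d^6+(dq)^4Nd^3q^4\lesssim d^9q^7.
\end{equation}
Finally, placing the degrees of the points on the diagonal of $A$ turns it into a Gram matrix. Together with \eqref{eq:rows}, this gives
\begin{equation}\label{eq:A}
A\succeq-\Delta I,\qquad\|A\|_2^2\lesssim d^2q^5.
\end{equation}

\begin{lemma}\label{lem:projection}
There are an orthogonal projection $P$ on $\mathbb R^X$ and a number $\theta\gtrsim d^3q$ such that $\theta P\preceq K$ and $\langle K,P\rangle\gtrsim d^3q^6$. Moreover, $\|P\|_2\lesssim q^{5/2}$ and $\|P\|_\infty\lesssim q^2/d$.
\end{lemma}

\begin{proof}
Let $f$ be a non-zero column of some $B_x$. It is the indicator vector of a set of $\approx dq$ points in some $F_{vx}$, each of degree $\gtrsim dq^2$ in $\Gamma$. Writing $\one$ for the all-ones vector and using \eqref{eq:A}, we have
\[
f^TA\one\gtrsim d^2q^3,\qquad|f^TA_-\one|\leq\Delta\sqrt{Nf^Tf}\lesssim d^2q^2.
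\]
So $f^TA_+\one\gtrsim d^2q^3$. Also $\one^TA_+\one\leq\one^TA\one+\Delta N\lesssim d^2q^5$. By Cauchy--Schwarz,
\[
f^TA_+f\geq\frac{(f^TA_+\one)^2}{\one^TA_+\one}\gtrsim d^2q.
\]
On the other hand, $f^TAf\leq W(F_{vx})\lesssim dq^3$ by Lemma \ref{lem:independent}. It follows that $f^TA_-f\gtrsim d^2q\gtrsim d\,f^Tf$. Since $K$ is the sum of the matrices $ff^T$, we obtain $\langle K,A_-\rangle\gtrsim d\tr K\approx d^4q^6$.

Set
\[
\theta=\frac{\langle K,A_-\rangle^2}{4\|A\|_2^2\tr K}\gtrsim d^3q,
\]
and let $P$ project onto the span of the eigenvectors of $K$ with eigenvalue at least $\theta$. Then $\theta P\preceq K$ and $\|K-KP\|_2^2\leq\theta\tr K$. As $\|A_-\|_2\leq\|A\|_2$, we get $\langle K-KP,A_-\rangle\leq\frac12\langle K,A_-\rangle$. Therefore
\[
\Delta\langle K,P\rangle\geq\langle KP,A_-\rangle\geq\tfrac12\langle K,A_-\rangle\gtrsim d^4q^6.
\]
Lastly, \eqref{eq:K} gives $\|P\|_2^2=\tr P\leq\tr K/\theta\lesssim q^5$ and $P(v,v)\leq K(v,v)/\theta\lesssim q^2/d$.
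\end{proof}

The next lemma shows that, in the sums we need, pairs with large $\kappa(v,w)$ do no harm.

\begin{lemma}\label{lem:product}
If $Q\succeq0$, $\|Q\|_2\lesssim q^{5/2}$ and $\|Q\|_\infty\lesssim q^2/d$, then
\[
\sum_{v,w}|Q(v,w)P(v,w)|\,\kappa(v,w)\lesssim d^2q^6.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:schur}, \eqref{eq:K} and Corollary \ref{cor:codegree},
\[
\|Q\circ P\|_2\leq\theta^{-1}\|Q\circ K\|_2\lesssim\frac1d\big(\|Q\|_2+\|Q\|_\infty\|\beta\|_2\big).
\]
Since $\|\beta\|_2^2\lesssim dq^7$ and $d\gtrsim q^4$, this gives
\[
\|Q\circ P\|_2\|\beta\|_2\lesssim\frac{q^6}{\sqrt d}+\frac{q^9}{d}\lesssim q^5.
\]
By Corollary \ref{cor:codegree} and Cauchy--Schwarz, the sum in the statement is
\[
\lesssim d^2q\big(\|Q\|_2\|P\|_2+\|Q\circ P\|_2\|\beta\|_2\big)\lesssim d^2q^6.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Let $D_x$ be the diagonal matrix projecting onto the coordinates in $\Gamma(x)$, and put
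\[
Y_x=D_xPD_x\succeq0,\qquad\Sigma=\sum_{x\in X}\tr Y_x^3.
\]
We bound $\Sigma$ from below and from above.

For a symmetric matrix $B$, we have $0\preceq B_\pm^2\preceq B^2$. So H\"older's inequality and \eqref{eq:schur} give
\[
\tr|B|^3=\langle B,B_+^2-B_-^2\rangle\leq2\|B\|_{6/5}\|B^2\|_6.
\]
The matrices $B_x$ have entries $0$ and $1$, with $\tr K$ ones in total. By H\"older's inequality, \eqref{eq:K} and \eqref{eq:sixth},
\[
\sum_x\tr|B_x|^3\leq2(\tr K)^{5/6}\Big(\sum_x\|B_x^2\|_6^6\Big)^{1/6}\lesssim d^4q^{37/6}.
\]
Now $B_x=D_xB_xD_x$. H\"older's inequality for Schatten norms, applied to the direct sums of the $B_x^2$ and of the $Y_x$, therefore yields
\[
d^3q^6\lesssim\langle K,P\rangle=\sum_x\tr(B_x^2Y_x)\leq\Big(\sum_x\tr|B_x|^3\Big)^{2/3}\Sigma^{1/3}.
\]
Hence
\begin{equation}\label{eq:lower}
\Sigma\gtrsim dq^{17/3}.
\end{equation}

For the upper bound, let $p_v$ be the column of $P$ indexed by $v$, and let $Z_v=p_vp_v^T$. Then $PD_xP=\sum_{v\in\Gamma(x)}Z_v$, and $\langle Y_x,Z_v\rangle\geq0$ for all $x,v$. Thus
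\[
\tr Y_x^3=\langle Y_x,PD_xP\rangle\leq\sum_vA(x,v)\langle Y_x,Z_v\rangle.
\]
Let $\mathbf Y$ and $\mathbf Z$ be the $X\times X^2$ matrices whose rows list the entries of the $Y_x$ and the $Z_v$, respectively. The matrix $R=A+2\Delta I$ is positive definite by \eqref{eq:A}, so
\begin{equation}\label{eq:CS}
\Sigma\leq\langle\mathbf Y,A\mathbf Z\rangle\leq\|R^{1/2}\mathbf Y\|_2\,\|R^{-1/2}A\mathbf Z\|_2.
\end{equation}

The column of $\mathbf Y$ indexed by $(v,w)$ is $P(v,w)$ times the indicator vector of $U_{vw}$. Lemma \ref{lem:light}, and then Lemma \ref{lem:product} with $Q=P$, give
\begin{align*}
\|R^{1/2}\mathbf Y\|_2^2&=\sum_{v,w}P(v,w)^2\big(W(U_{vw})+2\Delta|U_{vw}|\big)\\
&\lesssim\sum_{v,w}P(v,w)^2\kappa(v,w)\lesssim d^2q^6.
\end{align*}

For the other factor, put $E=AR^{-1}A\succeq0$. An eigenvalue $\lambda\geq-\Delta$ of $A$ corresponds to the eigenvalue $\lambda^2/(\lambda+2\Delta)\leq\min\{|\lambda|,\lambda^2/\Delta\}$ of $E$. Hence $\|E\|_2\leq\|A\|_2\lesssim dq^{5/2}$ and $E\preceq A^2/\Delta$. By \eqref{eq:rows}, the latter implies $\|E\|_\infty\lesssim q^2$. So Lemma \ref{lem:product} applies to $Q=E/d$. Since $\mathbf Z\mathbf Z^T=P\circ P$, $E\circ P\succeq0$ and $\theta P\preceq K$, we obtain from \eqref{eq:K} that
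\[
\|R^{-1/2}A\mathbf Z\|_2^2=\langle E\circ P,P\rangle\leq\theta^{-1}\langle E\circ P,K\rangle\lesssim\frac{d\cdot d^2q^6}{d^3q}=q^5.
\]

Substituting these two estimates into \eqref{eq:CS} gives $\Sigma\lesssim dq^{11/2}$. Together with \eqref{eq:lower}, this says that $q^{1/6}\leq q^{C\eps}$ for an absolute constant $C$, which is false when $\eps$ is sufficiently small.
\end{proof}

\end{document}
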